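\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\X}{\bar{X}}
\newcommand{\Y}{\bar{Y}}
\newcommand{\vv}{\bar{v}}
\newcommand{\ww}{\bar{w}}
\newcommand{\id}{\mathtt{Id}}
\newcommand{\gr}{\mathtt{gr}\,}
\newcommand{\Mod}{\mathtt{Mod}}
\newcommand{\Irr}{\mathtt{Irr}}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\GL}{\mathtt{GL}}

\begin{document}

\title[Filtered Modules and the Calogero-Moser Correspondence]
{Filtered Modules over a Free Algebra and the Calogero-Moser Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of
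Berest, Chalykh and Eshmatov \cite{BCE}. That theorem compares $(a)$ right
ideals of the first Weyl algebra $A$ and $(b)$ simple modules of dimension
$(1,n)$ over certain deformed preprojective algebras $\Pi_n$. It asserts that a
natural functor $\Omega$ induces a bijection from the isomorphism classes of
type $(b)$ to those of type $(a)$, and that this bijection is the
Calogero-Moser map $\omega$ of Berest and Wilson \cite{BW}. We will derive the
bijection from the exactness of the Koszul complex of $\C[x,y]$. One induction
of a few lines proves surjectivity, and a second one proves injectivity.

Several proofs of the bijectivity of $\omega$ are known. The original one
\cite{BW} combines the theorems of Cannings-Holland \cite{CH} and Wilson
\cite{W} on the adelic Grassmannian. The proofs in \cite{BW1} and in Van den
Bergh's appendix to it follow an idea of Le Bruyn \cite{LB} and use sheaves on
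a quantum projective plane. For generalizations to curves, see \cite{BN, BC1},
and for a recent account, \cite{BG}. Closest to ours is the proof of Berest and
Chalykh \cite{BC}, which constructs an $\mathsf{A}_\infty$-envelope of an ideal
from two distinguished fractional ideals in its class and the element of the
quotient field relating them. The proof in \cite{BCE} is a reduction to
Theorems~3 and~5 of \cite{BC}.

We use none of these results, but we do borrow some ideas. Our standard modules
are the degree zero components of the envelopes of \cite{BC}; in \cite{BCE}
they appear as analogues of Verma modules. The normalization of the filtration
on an ideal comes from \cite{BW1}, Section~4. The model in Section~\ref{Smodel}
is patterned on the explicit formula for $\omega$ in \cite{BC}. Correcting a
structure one degree at a time is the usual method of deformation theory
\cite{G}. What appears to be new is that this method alone gives the existence
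and uniqueness of envelopes (Propositions~\ref{Pex} and~\ref{Pun}).

Section~\ref{S2} proves the bijection. It assumes only that $A$ is an Ore
domain with associated graded ring $\C[x,y]$. Section~\ref{S3} identifies the
bijection with $\omega$, working directly from the definition in \cite{BW}. The
further results of \cite{BCE}, on Cherednik algebras and cyclic quivers, are
not discussed here.

\section{The Calogero-Moser Correspondence}
\label{S2}

All modules are right modules. We put
$$
R=\C\langle x,y\rangle\ ,\qquad c=xy-yx-1\in R\ ,\qquad A=R/\langle c\rangle\ ,
$$
and write $S=\bigoplus_{k\ge0}S_k$ for the polynomial ring $\C[x,y]$, graded by
degree. Filtering $A$ by the length of words gives $\gr A=S$. Let $\RR$ be the
set of isomorphism classes of nonzero right ideals of $A$. The trace of $c$ on
an $n$-dimensional $R$-module is $-n$, so \emph{every finite-dimensional
$A$-module is zero}. We use this fact repeatedly.

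\subsection{Deformed preprojective algebras}
Fix $n\geq0$. The algebra $\Pi=\Pi_n$ (see \cite{CBH, BCE}) is generated by
orthogonal idempotents $e_0,e_\infty$ with sum $1$ and arrows
$X,Y\in e_0\Pi e_0$, $v\in e_\infty\Pi e_0$, $w\in e_0\Pi e_\infty$, with
relations
$$
XY-YX-wv=e_0\ ,\qquad vw=-n\,e_\infty\ .
$$
Thus $\Pi/\langle e_\infty\rangle=A$, with $X,Y$ going to $x,y$. A $\Pi$-module
$P$ with $Pe_\infty=\C$ amounts to a triple $(N,\xi,\varphi)$, where $N=Pe_0$
is an $R$-module, $\xi=1\cdot v$ is a vector in $N$, and $\varphi(u)=uw$ is a
linear form on $N$, such that
\begin{equation}
\label{triple}
uc=\varphi(u)\,\xi\quad(u\in N)\ ,\qquad \varphi(\xi)=-n\ .
\end{equation}

\subsection{The Calogero-Moser spaces}
When $N=\C^n$, write $\X,\Y$ for the matrices by which $x,y$ act, and
$\vv,\ww$ for $\xi,\varphi$. The first equation of \eqref{triple} becomes
\begin{equation}
\label{CM}
[\X,\Y]+\id+\vv\ww=0\ ,
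\end{equation}
and the second follows from it by taking traces. Such a module $L$ is simple:
if $L'\subseteq L$ is a submodule, then one of $L'$, $L/L'$ is killed by
$e_\infty$, so it is a finite-dimensional $A$-module. This identifies the set
$\Irr(\Pi,\alpha)$ of classes of simple modules of dimension $\alpha=(1,n)$
with the \emph{Calogero-Moser space} $\CC_n$ of solutions of \eqref{CM} modulo
$\GL(n,\C)$.

\subsection{Main theorem}
Let $B=e_\infty\Pi e_\infty$. For a $\Pi$-module $P$ and a $B$-module $U$, set
$$
j^*P=Pe_\infty\ ,\qquad j_!U=U\otimes_Be_\infty\Pi\ ,\qquad
i^!P=\Hom_\Pi(A,P)\ .
$$
Note that $i^!P$ is the largest submodule of $P$ killed by $e_\infty$.

\begin{theorem}[\cite{BCE}, Theorem~1]
\label{T1}
For every $n\geq0$, the functor
$$
\Omega=i^!j_!j^*:\ \Mod(\Pi_n)\to\Mod(A)
$$
induces an injection $\CC_n=\Irr(\Pi_n,\alpha)\to\RR$, which coincides with the
map $\omega$ of \cite{BW}. Taken together, these injections form a bijection
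$\bigsqcup_{n\geq0}\CC_n\to\RR$.
\end{theorem}

\subsection{Standard modules}
Call an $R$-module $N$ \emph{regular} if it is equipped with an exhaustive
filtration $0=N_{-1}\subset N_0\subset N_1\subset\cdots$, such that
$N_kx+N_ky\subseteq N_{k+1}$, and with an isomorphism of graded $R$-modules
$\gr N\cong S$. Let $\sigma_k:N_k\to S_k$ be the symbol maps, and let
$\xi\in N_0$ be the vector with symbol $1$. The vectors $\xi y^jx^i$ form a
basis of $N$. Since $S$ is commutative, we have $N_kc\subseteq N_{k+1}$.

A regular module is \emph{standard} if $Nc\subseteq N_0$. In that case
$uc=\varphi(u)\xi$ for a unique linear form $\varphi$. An \emph{envelope} of an
$A$-module $M$ is a standard module containing $M$ as an $R$-submodule of
finite codimension.

\begin{lemma}
\label{Lstd}
$(a)$ Let $N=\xi R$ be a cyclic module with $Nc\subseteq\C\xi$. Then the
vectors $\xi y^jx^i$ span $N$. If they are linearly independent, $N$ is
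standard.

$(b)$ Let $N$ be an envelope of $M$, with $\dim N/M=n$. Then $(N,\xi,\varphi)$
defines a $\Pi_n$-module $P$ having $M$ as a submodule. The quotient $L=P/M$
has dimension $(1,n)$, and $\Omega(L)\cong M$.
\end{lemma}

\begin{proof}
$(a)$ Let $N_k$ be spanned by the images of $\xi$ under words of length at most
$k$. For $u\in N_k$ we have $uxy-uyx=u+uc\in N_k$. Hence $\gr N$ is a cyclic
$S$-module, and both claims follow.

$(b)$ As $Mc=0$, the form $\varphi$ vanishes on $M$. The trace of $c$ on $N/M$
gives $\varphi(\xi)=-n$. So $P$ and $L$ are defined, and $j^*L=j^*P$.

The module $P'=j_!j^*P$ is generated by $P'e_\infty=\C$. Let
$(N',\xi',\varphi')$ be its triple. Since $\C\oplus\xi'R$ is a submodule of
$P'$, we have $N'=\xi'R$. The multiplication map $P'\to P$ is the identity on
$\C$, and it sends the spanning set $\{\xi'y^jx^i\}$ of $N'$ to the basis
$\{\xi y^jx^i\}$ of $N$. It is therefore an isomorphism, and
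$\Omega(L)\cong i^!P$. Finally, $i^!P$ contains $M$, and $i^!P/M$ is a
finite-dimensional $A$-module. Thus $i^!P=M$.
\end{proof}

\subsection{From matrices to ideals}
\label{Smodel}
Realize $A$ inside $\C(z)[\partial]$ by $x=\partial$, $y=z$. For
$D=\sum a_k(z)\partial^k$, let $D_+\in A$ be obtained by replacing each $a_k$
by its polynomial part. Given a module $L=(\X,\Y,\vv,\ww)$ of dimension
$(1,n)$, put
$$
q(z)=\det(z-\Y)\ ,\qquad \eta(l)=\ww\,(z-\Y)^{-1}l\quad(l\in\C^n)\ .
$$
The rational function $\eta(l)$ lies in $q^{-1}\C[z]$ and vanishes at infinity.
Let $R$ act on $\C^n\oplus q^{-1}A$ by
\begin{equation}
\label{model}
(l,D)\,x=(\X l,\ D\partial+\eta(l))\ ,\qquad (l,D)\,y=(\Y l,\ Dz)\ .
\end{equation}
Set $\xi=(\vv,1)$ and $N_L=\xi R$, and let $M_L$ be the kernel of the
projection $N_L\to\C^n$. We view $M_L$ as an $A$-submodule of $q^{-1}A$, so it
is isomorphic to the right ideal $qM_L$.

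\begin{lemma}
\label{Lmodel}
The map $(l,D)\mapsto D_+$ is a linear isomorphism $N_L\to A$. The module $N_L$
is an envelope of $M_L$, and the $\Pi$-module attached to it by
Lemma~\ref{Lstd}$(b)$ is $L$. In particular, $M_L\neq0$ and
$\Omega(L)\cong M_L$.
\end{lemma}

\begin{proof}
By \eqref{CM} and the identity $\eta(l)z-\eta(\Y l)=\ww(l)$, we have
$(l,D)\,c=\ww(l)\,\xi$. Since $\eta(l)_+=0$, our map sends $\xi y^jx^i$ to
$z^j\partial^i$. By Lemma~\ref{Lstd}$(a)$, it is an isomorphism and $N_L$ is
standard. The projection $N_L\to\C^n$ carries $\xi,\varphi$ to $\vv,\ww$, and
it is onto because $L$ is simple.
\end{proof}

\subsection{From ideals to matrices}
The next two propositions rest on the exact Koszul sequences
\begin{equation}
\label{K}
0\to S_{k-1}\xrightarrow{\ g\,\mapsto\,(gx,\,gy)\ }S_k\oplus S_k
\xrightarrow{\ (a,b)\,\mapsto\,ay-bx\ }S_{k+1}\to0\qquad(k\geq0)\ .
\end{equation}
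We will also use a trivial observation. If $N,N'$ are filtered spaces, a linear
map $N\to N'$ that vanishes on $N_{d-2}$ and takes values in $N'_{d-1}$ is
\emph{filtered}, meaning that it maps $N_k$ into $N'_k$ for all $k$.

\begin{proposition}
\label{Pex}
Every nonzero right ideal $M\subseteq A$ has an envelope.
\end{proposition}

\begin{proof}
Write $\gr M=hI$, where $h\in S$ is the greatest common divisor of the elements
of $\gr M$. The homogeneous ideal $I$ has no zeros on $\mathbb{P}^1$, so it has
a finite-dimensional graded complement $T$ in $S$. Shift the filtration of $M$
by $\deg h$, so that $\gr M=I$. The filtered vector space $N=M\oplus T$ then
has $\gr N=S$. For each vector $t$ in a homogeneous basis of $T$, let $x$ and
$y$ send $t$ to any elements of $N$ with symbols $tx$ and $ty$. This makes $N$
a regular module with $M$ as a submodule.

Since $Mc=0$, the operator $c$ has finite rank on $N$. Hence $Nc\subseteq N_d$
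for some $d\geq0$. It suffices to show that, if $d\geq1$, we can change the
action so as to lower $d$, keeping the symbols and the action on $M$.

The linear map $u\mapsto\sigma_d(uc)$ vanishes on $M+N_{d-2}$. By the
surjectivity in \eqref{K}, there are linear maps $a,b:N\to N_{d-1}$, also
vanishing on $M+N_{d-2}$, such that
$$
uc\equiv a(u)\,y-b(u)\,x\pmod{N_{d-1}}\qquad\text{for all }u\in N\ .
$$
Define a new action by $u*x=ux-a(u)$ and $u*y=uy-b(u)$. It agrees with the old
one on $M$, and it has the same symbols because $a$ and $b$ are filtered. As
all values of $a$ and $b$ lie in $N_{d-1}$, we get
$$
u*c\equiv(uxy-a(u)\,y)-(uyx-b(u)\,x)-u\equiv0\pmod{N_{d-1}}\ .\qedhere
$$
\end{proof}

\begin{proposition}
\label{Pun}
Let $M\subseteq N$ and $M'\subseteq N'$ be envelopes, where $M$ and $M'$ are
isomorphic to the same nonzero right ideal. Then there is an isomorphism of
$R$-modules $N\to N'$ taking $M$ onto $M'$ and $\xi$ to $\xi'$.
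\end{proposition}

\begin{proof}
Let $f:M\to M'$ be an isomorphism. We first check that it preserves the degrees
defined by the filtrations of $N$ and $N'$. Since $S$ is a domain,
$\deg(mr)=\deg m+\deg r$ for nonzero $r\in A$ and nonzero $m$ in $M$ or $M'$.
By the Ore condition, any two nonzero elements of $M$ have a nonzero common
right multiple. Hence $s=\deg f(m)-\deg m$ does not depend on $m$. Comparing
the dimensions of $M\cap N_k$ and $M'\cap N'_{k+s}$ for large $k$ gives
$$
\tbinom{k+2}{2}-\dim N/M=\tbinom{k+s+2}{2}-\dim N'/M'\ ,
$$
which forces $s=0$.

We can therefore extend $f$ to a filtered linear map $f:N\to N'$. Put
$$
a(u)=f(u)\,x-f(ux)\ ,\qquad b(u)=f(u)\,y-f(uy)\ .
$$
These maps vanish on $M$, so all their values lie in some $N'_d$. Supposing
$d\geq0$, we will change the extension so as to lower $d$. Expanding both sides
shows that
$$
a(u)\,y-b(u)\,x=f(u)\,c-f(uc)+a(uy)-b(ux)\ .
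$$
The first two terms on the right lie in $N'_0$, because $N,N'$ are standard and
$f$ is filtered. The last two lie in $N'_d$. Thus
$\sigma_d(a(u))\,y=\sigma_d(b(u))\,x$ in $S_{d+1}$. The maps $\sigma_da$ and
$\sigma_db$ vanish on $M+N_{d-2}$. By \eqref{K}, there is then a linear map
$g:N\to N'_{d-1}$, vanishing on $M+N_{d-2}$, such that
$$
a(u)\equiv g(u)\,x\ ,\qquad b(u)\equiv g(u)\,y\pmod{N'_{d-1}}\ .
$$
Now $f-g$ is another filtered extension. For it, $a(u)$ and $b(u)$ are replaced
by $a(u)-g(u)x+g(ux)$ and $b(u)-g(u)y+g(uy)$, which lie in $N'_{d-1}$.

After finitely many steps we reach $d=-1$, that is, a filtered $R$-linear
extension $f$. It is nonzero and $N=\xi R$, so $f(\xi)$ is a nonzero multiple
of $\xi'$. After rescaling, $f$ sends the basis $\{\xi y^jx^i\}$ to the basis
$\{\xi'y^jx^i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{Lmodel}, $\Omega$ induces a map $\bigsqcup_{n\geq0}\CC_n\to\RR$.
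This map is surjective by Proposition~\ref{Pex} and Lemma~\ref{Lstd}$(b)$.

Suppose that $\Omega(L)\cong\Omega(L')$, where $L\in\CC_n$ and
$L'\in\CC_{n'}$. Proposition~\ref{Pun} gives an isomorphism $f:N_L\to N_{L'}$
with $f(M_L)=M_{L'}$ and $f(\xi)=\xi'$. Applying $f$ to $uc=\varphi(u)\xi$
shows that $\varphi'f=\varphi$. Passing to quotients, we get $n=n'$ and
$L\cong L'$. So the map is injective. Its agreement with $\omega$ is
Proposition~\ref{Pom} below.
\end{proof}

\section{Comparison with the Berest-Wilson Map}
\label{S3}

\subsection{The definition of $\omega$}
We recall what is needed from \cite{BW}. A point of the adelic Grassmannian is
a space $W=m^{-1}U\subset\C(z)$. Here $U\subseteq\C[z]$ is defined by finitely
many conditions $\ell(f)=0$, each $\ell$ being a linear combination of
derivatives at one point, and $m$ is a nonzero polynomial determined by $U$. In
particular, $W\supseteq\rho\,\C[z]$ for some nonzero polynomial $\rho$. Let
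$\overline{W}=m^{-1}\overline{U}$, where $\overline{U}$ consists of the entire
functions satisfying the same conditions.

For all $t\in\C$ outside a discrete set, the following holds (\cite{BW},
Proposition~6.1). Among the functions $e^{tz}r(z)\in\overline{W}$ with $r$
rational, only the zero function has $r(\infty)=0$, and exactly one has
$r(\infty)=1$. The latter is the \emph{Baker function} $\psi_W(t,z)$.

Wilson \cite{W} attaches to $L=(\X,\Y,\vv,\ww)\in\CC_n$ the point $W$ with
\begin{equation}
\label{baker}
\psi_W(t,z)=e^{tz}\det\bigl(\id-(t-\X)^{-1}(z-\Y)^{-1}\bigr)\ .
\end{equation}
By definition, $\omega(L)$ is the class of the right $A$-module\footnote{The
signs in \eqref{baker} are those of \cite{BW}. That paper works with the
transposes of our matrices (see \cite{BW1}, Introduction), which does not
affect the determinant.}
$$
R_W=\{D\in\C(z)[\partial]\ :\ D.\C[z]\subseteq W\}\ .
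$$

\subsection{The comparison}
We start with a test for membership in $R_W$.

\begin{lemma}
\label{Lexp}
If $D\in R_W$, then $D.e^{tz}\in\overline{W}$ for all $t$. Conversely, if
$D\in\C(z)[\partial]$ and $D.e^{tz}\in\overline{W}$ for all $t$ in a nonempty
open set, then $D\in R_W$.
\end{lemma}

\begin{proof}
Either hypothesis forces $mD=\sum a_k(z)\partial^k$ to have polynomial
coefficients. In the first case, apply $mD$ to $1,z,z^2,\ldots$ in turn. In the
second, $\sum a_k(z)t^k$ has no poles in $z$ for infinitely many $t$. Both
claims now follow from the identity of entire functions
$\ell(mD.e^{tz})=\sum_k\ell(mD.z^k)\,t^k/k!$, applied to each condition $\ell$
defining $U$.
\end{proof}

\begin{proposition}
\label{Pom}
If $W$ is the point attached to $L$, then $M_L=R_W$.
\end{proposition}

\begin{proof}
Let $p(t)=\det(t-\X)$. Choose a nonzero polynomial $\rho$ divisible by $q$ with
$\rho\,\C[z]\subseteq W$. By \eqref{model} and the Cayley-Hamilton theorem,
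$$
\xi\,\rho(y)=(0,\rho(z))\ ,\qquad \xi\,p(x)=(0,K)
$$
for some operator $K$. Thus $\rho,K\in M_L$, and clearly $\rho\in R_W$. By
induction, the second component of $\xi x^k$ is
$\partial^k+\sum_{i+j=k-1}\eta(\X^i\vv)\,\partial^j$. As $p(\X)=0$, this gives
$$
K.e^{tz}=p(t)\,e^{tz}\bigl(1+\ww\,(z-\Y)^{-1}(t-\X)^{-1}\vv\bigr)\ .
$$
Put $E=t-\X$ and $F=z-\Y$. Equation \eqref{CM} reads $FE-\id=EF+\vv\ww$, so
$$
\det(\id-E^{-1}F^{-1})=\frac{\det(EF+\vv\ww)}{\det(EF)}
=1+\ww\,F^{-1}E^{-1}\vv\ .
$$
Hence $K.e^{tz}=p(t)\,\psi_W(t,z)$ for generic $t$, and $K\in R_W$ by
Lemma~\ref{Lexp}.

Inside $N_L$, the elements $\rho$ and $K$ have symbols $y^{\deg\rho}$ (up to a
scalar) and $x^n$. So $\rho A+KA$ has finite codimension in $N_L$. The
$A$-module $M_L/(\rho A+KA)$ is then finite-dimensional, whence
$M_L=\rho A+KA\subseteq R_W$.

For the opposite inclusion, let $D=\sum a_k(z)\partial^k\in R_W$ have $D_+=0$.
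Then $e^{tz}\sum a_k(z)t^k$ lies in $\overline{W}$, and its rational factor
vanishes at $z=\infty$. It is therefore zero for generic $t$, so $D=0$. Thus
$D\mapsto D_+$ embeds $R_W$ in $A$. By Lemma~\ref{Lmodel}, the image of $M_L$
already has codimension $n$ in $A$. Hence $R_W/M_L$ is a finite-dimensional
$A$-module, and $R_W=M_L$.
\end{proof}

\begin{remark}
The argument for $M_L=\rho A+KA$ applies also to $\rho=q$. It gives
$$
M_L=\det(y-\Y)\,A+\kappa\,\det(x-\X)\,A\ ,\qquad
\kappa=1+\ww\,(y-\Y)^{-1}(x-\X)^{-1}\vv\ ,
$$
where $\kappa$ lies in the quotient field of $A$. This is the formula for
$\omega$ stated in the Introduction of \cite{BC}, where
$\bar{\imath}\,\bar{\jmath}=-\vv\ww$.
\end{remark}

\end{document}
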